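\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\begin{document}

\title{A Short Proof of Honest Inference by the\\ Desparsified Conservative Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caner and Kock showed that the desparsified conservative Lasso gives asymptotically honest inference on linear combinations of a growing number of coefficients, under heteroskedasticity and finitely many moments. We give a short, self-contained proof. It needs no sup-norm bound for the first step Lasso, no event on which the penalty dominates the noise, no separate analysis of the nodewise residual variances, and no entrywise analysis of the sandwich matrix. It also gives a stronger statement: seven growth conditions are replaced by a single weaker one.

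\medskip
\noindent\textit{Keywords and phrases}: conservative Lasso, desparsification, nodewise regression, honest confidence intervals.

\noindent\textit{JEL codes}: C12, C13, C21.
\end{abstract}

\section{Introduction}

Confidence intervals in a regression with more covariates than observations can be built by correcting the Lasso for its shrinkage bias. This approach is due to \citet{zz14}, \citet{vdg14} and \citet{jm14}, and is related to the double selection method of \citet{bch14}. \citet{bvdg15} justify sandwich standard errors for a single coefficient when the covariates are bounded. \citet{asw23} treat time series with finitely many moments, and \citet{vo26} use self-normalization to handle heavy tails for a bounded number of coefficients.

Our subject is the main result of \citet{ck18}, henceforth CK, which is stated in their Theorems 2 and 3. They desparsify a two-step weighted Lasso, called the conservative Lasso. They show that studentized linear combinations of its entries are asymptotically normal, uniformly over sparse coefficient vectors, and that the resulting intervals are honest with length of order $n^{-1/2}$.

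Their proof extends that of \citet{vdg14}. An oracle inequality for the first step gives a sup-norm bound. That bound shows that the weights equal one off the true support, which gives an oracle inequality for the second step. The nodewise coefficients and the nodewise residual variances are then analyzed separately and recombined. Finally, the sandwich estimator is expanded entry by entry. The recent proof of Theorem 4.3 in \citet{lmtw26} likewise begins by showing that the weights equal one off the true supports.

Most of these steps can be dropped, for three reasons. First, it is unnecessary to rule out coordinates with a small weight or a large noise term. There are few of them, and they only add to the effective sparsity. Second, the unnormalized nodewise solution $\hat C_j$ can be compared with the \emph{random} target $\hat\tau_j^2\Theta_j$, where $\Theta_j$ is a row of the inverse population Gram matrix and $\hat\tau_j^2$ is the estimated residual variance. The $j$th coordinate of this comparison controls $\hat\tau_j^2$, and dividing by $\hat\tau_j^2$ gives the rate for the approximate inverse. Third, the sandwich standard error is the empirical norm of a vector, so it can be handled by the triangle inequality.

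Several ingredients are known. Measuring the excess of the noise over the penalty in $\ell_2$ is an idea of \citet{sz13}. Adding the coordinates with small weights to the support appears in \citet{z10} and \citet{vdgbz11}. We pass from the population to the sample Gram matrix as in \citet{vdgb09}. The first order conditions of the nodewise regressions are those of \citet{vdg14}. \citet{ll15} estimate $\Theta_j$ directly by a penalized quadratic problem, and \citet{vo26} relate that problem to the nodewise Lasso; this is the closest precedent we know for our second observation. Comparing estimated and true scores in empirical norm is standard in double machine learning \citep{ccd18}. Our contribution is the comparison with a random target and the resulting proof of the full theorem.

Sections \ref{model} and \ref{desp} define the estimators, Section \ref{inf} states the results, and Section \ref{conc} concludes. The proofs are in the appendix. Beyond elementary facts, they use only the Marcinkiewicz--Zygmund inequality and Lyapunov's central limit theorem.

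\section{The Model}\label{model}

\subsection{Notation}

We write $\|a\|_t$ for the $\ell_t$-norm of a vector, $a_S$ for its restriction to an index set $S$, and $e_j$ for the $j$th unit vector. For $a,b\in\mathbb R^n$, let $a\circ b$ be the entrywise product, $\|a\|_{n,t}=(n^{-1}\sum_i|a_i|^t)^{1/t}$ and $\|a\|_n=\|a\|_{n,2}$. The largest absolute entry of a matrix $A$ is $\|A\|_\infty$, and its largest absolute row sum is $\|A\|_{\ell_\infty}$. Extreme eigenvalues are denoted by $\phi_{\min}$ and $\phi_{\max}$, and $\Phi$ is the standard normal distribution function.

\subsection{The model}

We observe $X$ and
\[
Y=X\beta_0+u,
\]
where $X$ is $n\times p$ with rows $x_i'$ and columns $X_k$. The vector $\beta_0$ lies in the set $\mathcal B(s_0)$ of vectors with at most $s_0$ non-zero entries. The dimensions and the law of $(X,u)$ may depend on $n$, but that law does not depend on $\beta_0$. Put
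\[
\Sigma=E(x_1x_1'),\qquad \Theta=\Sigma^{-1},\qquad \hat\Sigma=X'X/n,\qquad
\Sigma_{xu}=\frac1n\sum_{i=1}^nE(x_ix_i'u_i^2),
\]
the last as in CK's proof of their Theorem 2. Let $\Theta_j$ be the $j$th row of $\Theta$, written as a column, and let $S_j$ be its support. The residual from the population regression of $x_{ij}$ on the other covariates is $\eta_{j,i}=x_i'\Theta_j/\Theta_{jj}$. Indeed, this variable has coefficient one on $x_{ij}$, and it is orthogonal to the other covariates because $\Sigma\Theta_j=e_j$.

The parameter of interest is $\alpha'\beta_0$ for a non-random sequence $\alpha=\alpha_n$ with $\|\alpha\|_2=1$. Let $H$ be the support of $\alpha$, $h=|H|$ and $\bar s=\max_{j\in H}|S_j|$.

\medskip
\noindent\textbf{Assumption 1.} \textit{The pairs $(x_i,u_i)$ are independent, the $x_i$ are identically distributed, and $E(u_i|x_i)=0$. For a fixed $r\ge6$, the moments $E|x_{ik}|^r$, $E|u_i|^r$ and $E|\eta_{j,i}|^r$ are bounded uniformly in $n$, $i$, $k$ and $j\in H$.}

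\medskip
\noindent\textbf{Assumption 2.} \textit{The eigenvalues of $\Sigma$ and $\Sigma_{xu}$ are bounded away from zero and infinity.}

\subsection{The conservative Lasso}

Fix a threshold $\lambda_{prec}>0$ and a function $w:\mathbb R\to[0,1]$ with
\begin{equation}\label{w}
w(t)=1\quad\text{whenever }|t|\le\lambda_{prec}.
\end{equation}
Define
\begin{equation}\label{cl}
\hat\beta\in\argmin_{\beta\in\mathbb R^p}\Big\{\|Y-X\beta\|_n^2+2\lambda_n\sum_{k=1}^pw(\hat\beta_{L,k})|\beta_k|\Big\},
\end{equation}
where the Lasso $\hat\beta_L$ solves the same problem with unit weights. The conservative Lasso has $w(t)=\lambda_{prec}/(|t|\vee\lambda_{prec})$. Condition (\ref{w}) also covers CK's variant $w(t)=1\{|t|\le\lambda_{prec}\}$ and the plain Lasso. If a minimizer is not unique, any one may be used.

\section{Desparsification}\label{desp}

For $j\in H$, the nodewise conservative Lasso is
\begin{equation}\label{node}
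\hat C_j\in\argmin_{c\in\mathbb R^p:\ c_j=1}\Big\{\|Xc\|_n^2+2\mu_n\sum_{k\ne j}w(\hat C_{L,jk})|c_k|\Big\},
\end{equation}
where $\hat C_{L,j}$ solves the same problem with unit weights. In CK's notation, $\mu_n=\lambda_{node,n}$ and $\hat C_{jk}=-\hat\gamma_{j,k}$ for $k\neq j$. The $j$th row of the approximate inverse $\hat\Theta$ is
\[
\hat\Theta_j=\hat C_j/\hat\tau_j^2,\qquad
\hat\tau_j^2=\|X\hat C_j\|_n^2+\mu_n\sum_{k\ne j}w(\hat C_{L,jk})|\hat C_{jk}|.
\]
Rows outside $H$ play no role. With $\hat u=Y-X\hat\beta$, the desparsified estimator and the variance estimator are given by
\[
\hat b=\hat\beta+\hat\Theta X'\hat u/n,\qquad
\hat\sigma^2=\alpha'\hat\Theta\hat\Sigma_{xu}\hat\Theta'\alpha,\qquad
\hat\Sigma_{xu}=\frac1n\sum_{i=1}^nx_ix_i'\hat u_i^2 .
\]
The proofs show that $\hat\sigma$ and all $\hat\tau_j^2$, $j\in H$, are positive with probability tending to one. Throughout, the tuning parameters are non-random and satisfy
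\begin{equation}\label{tune}
\lambda_n\asymp\frac{p^{2/r}}{\sqrt n},\qquad
\mu_n\asymp\frac{(hp)^{2/r}}{\sqrt n},\qquad
\lambda_n=O(\lambda_{prec}).
\end{equation}
The first two are CK's choices. Their threshold $\lambda_{prec}=\frac94\lambda_n\|\Theta\|_{\ell_\infty}$ satisfies the third, since $\|\Theta\|_{\ell_\infty}\ge\Theta_{11}\ge1/\phi_{\max}(\Sigma)$.

\medskip
\noindent\textbf{Assumption 3.}
\[
\rho_n:=\big(s_0+h^{2/r}\bar s\big)\,\frac{h^{1/2+2/r}p^{4/r}}{\sqrt n}\to0 .
\]

Assumptions 1--3 follow from those of CK. Our Assumptions 1 and 2 are contained in their Assumptions 1, 2a), 2c) and 3e), together with their requirement $r\ge6$. The term of $\rho_n$ involving $s_0$ tends to zero by their Assumption 3a). Since $h\le p$, the term involving $\bar s$ is at most $p^{8/r}h\bar s/\sqrt n$, which tends to zero by their Assumption 3b).

\section{Inference}\label{inf}

Let $\sigma^2=\alpha'\Theta\Sigma_{xu}\Theta'\alpha$ and $t_n=\sqrt n\,\alpha'(\hat b-\beta_0)/\hat\sigma$. The next two theorems contain Theorems 2 and 3 of CK, respectively.

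\begin{thm}\label{t1}
Under Assumptions 1--3,
\[
t_n\stackrel{d}{\to}N(0,1)\qquad\text{and}\qquad
\sup_{\beta_0\in\mathcal B(s_0)}|\hat\sigma^2-\sigma^2|=o_p(1).
\]
\end{thm}

\noindent\textbf{Remarks.}

1. CK's Assumptions 3c) and 3d) are not needed, and the remaining growth conditions are relaxed. For example, let $p\asymp n$ with $s_0$ and $\bar s$ bounded. Assumption 3 then reads $h=o(n^{(r-8)/(r+8)})$. So $r>8$ suffices for a single coefficient, and $h$ may exceed $\sqrt n$ when $r>24$. In this setting CK's Assumption 3b) requires $r>16$ and $h=o(\sqrt n)$.

2. The constants in (\ref{tune}) are arbitrary. For $\lambda_n=Mp^{2/r}/\sqrt n$, CK work on an event of probability at least $1-C/M^{r/2}-o(1)$ and take $M$ large. Here every fixed $M>0$ is allowed. So is the simpler threshold $\lambda_{prec}=\frac94\lambda_n$ of their simulations, though we do not cover the choice of $\lambda_n$ by an information criterion.

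\subsection{Uniform convergence}

\begin{thm}\label{t2}
Under Assumptions 1--3,
\begin{equation}\label{unif}
\sup_{t\in\mathbb R}\ \sup_{\beta_0\in\mathcal B(s_0)}|P(t_n\le t)-\Phi(t)|\to0.
\end{equation}
For $\alpha=e_j$ and $0<\delta<1$, put $z=\Phi^{-1}(1-\delta/2)$ and $I_j=[\hat b_j-z\hat\sigma/\sqrt n,\ \hat b_j+z\hat\sigma/\sqrt n]$. Then
\begin{equation}\label{honest}
\lim_{n\to\infty}\ \inf_{\beta_0\in\mathcal B(s_0)}P(\beta_{0,j}\in I_j)=1-\delta,
\qquad
\sup_{\beta_0\in\mathcal B(s_0)}\diam(I_j)=O_p(n^{-1/2}).
\end{equation}
\end{thm}

When $H=\{j\}$, Assumption 3 says that $(s_0+|S_j|)p^{4/r}/\sqrt n\to0$. CK's Assumption 2b) imposes this for every $j$, so under their hypotheses (\ref{honest}) holds for all $j=1,\dots,p$.

The proof has three preparatory steps. Lemma \ref{det} is a deterministic error bound, and Lemma \ref{mom} bounds the random quantities to which it is applied. Lemma \ref{rates} combines the two to obtain $\ell_1$-rates for $\hat\beta$ and $\hat\Theta_j$. The same rates then control both the numerator and the denominator of $t_n$. Every bound depends on $(X,u)$ alone, so uniformity in $\beta_0$ requires no further work.

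\section{Conclusion}\label{conc}

Honest inference by the desparsified conservative Lasso follows from the first order conditions and one moment inequality. The only properties of the weights that matter are that they lie in $[0,1]$ and satisfy (\ref{w}). For this reason the argument does not compare the conservative Lasso with the plain Lasso in finite samples. CK make that comparison through the constants of their oracle inequality, which we neither use nor reprove, and through simulations. We do not claim that Assumption 3 is the weakest possible.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix}

Put $q=r/2\ge3$, $\phi=\phi_{\min}(\Sigma)$, $K=25/\phi$ and $D=\|\hat\Sigma-\Sigma\|_\infty$. We may assume $s_0\ge1$, since replacing $s_0=0$ by $1$ enlarges $\mathcal B(s_0)$ and at most doubles $\rho_n$.

All $O_p$ and $o_p$ statements below are uniform in the following sense. On an event determined by $(X,u)$ whose probability tends to one, the quantity in question is bounded in absolute value by a function of $(X,u)$ of the stated order. The bound holds simultaneously for all $\beta_0\in\mathcal B(s_0)$ and all choices of minimizers.

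\subsection*{Appendix A -- auxiliary lemmas}

\begin{lemma}\label{det}
Let $\ell>0$, $T\subseteq\{1,\dots,p\}$ and $\hat v,v,g,\kappa\in\mathbb R^p$ satisfy
\[
\hat\Sigma(\hat v-v)=g-\ell\kappa,\qquad \|\kappa\|_\infty\le1,\qquad
v_k=0\ \text{ and }\ \kappa_k\hat v_k=|\hat v_k|\ \text{ for }k\notin T.
\]
If $m\ge|T|+\|2g/\ell\|_q^q$ and $50mD\le\phi$, then $\|\hat v-v\|_1\le Km\ell$. In particular, at most $Km\ell/\lambda_{prec}$ indices $k\notin T$ have $|\hat v_k|>\lambda_{prec}$.
\end{lemma}

\begin{proof}
Let $d=\hat v-v$ and $J=\{k:|g_k|>\ell/2\}$. For $k\in J$ we have $|2g_k/\ell|^2\le|2g_k/\ell|^q$, so $\|g_J\|_2\le\frac\ell2\sqrt m$. By the Cauchy--Schwarz inequality,
\[
d'g\le\tfrac\ell2\|d\|_1+\tfrac\ell2\sqrt m\,\|d\|_2,\qquad
d'\kappa\ge\|d\|_1-2\|d_T\|_1\ge\|d\|_1-2\sqrt m\,\|d\|_2 .
\]
As $d'\hat\Sigma d=d'g-\ell d'\kappa$, this gives
\[
d'\hat\Sigma d+\tfrac\ell2\|d\|_1\le\tfrac52\ell\sqrt m\,\|d\|_2 .
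\]
Both terms on the left are non-negative. Hence $\|d\|_1\le5\sqrt m\,\|d\|_2$, and
\[
\phi\|d\|_2^2\le d'\Sigma d\le d'\hat\Sigma d+D\|d\|_1^2
\le\tfrac52\ell\sqrt m\,\|d\|_2+\tfrac\phi2\|d\|_2^2 .
\]
Thus $\|d\|_2\le5\ell\sqrt m/\phi$ and $\|d\|_1\le Km\ell$. The last claim follows because $\hat v_k=d_k$ for $k\notin T$.
\end{proof}

\begin{lemma}\label{mom}
Under Assumptions 1 and 2, $E|x_i'\Theta_j|^r$ is bounded uniformly in $j\in H$, and
\[
\|X'u/n\|_q=O_p(\lambda_n),\qquad
\max_{j\in H}\|e_j-\hat\Sigma\Theta_j\|_q=O_p(\mu_n),\qquad
D=O_p(p^{4/r}/\sqrt n).
\]
Moreover, $G:=\max_k\|X_k\|_{n,4}=O_p(p^{1/r})$.
\end{lemma}

\begin{proof}
The first claim holds because $x_i'\Theta_j=\Theta_{jj}\eta_{j,i}$ and $\Theta_{jj}\le1/\phi$. For independent mean zero variables $U_i$, the Marcinkiewicz--Zygmund inequality \citep[Section 10.3]{ct97} and Jensen's inequality give
\[
E\Big|\sum_{i=1}^nU_i\Big|^q\le b_qE\Big(\sum_{i=1}^nU_i^2\Big)^{q/2}\le b_qn^{q/2}\max_iE|U_i|^q,
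\]
where $b_q$ depends only on $q$. By Markov's inequality, an array of $N$ sample means of such variables, with uniformly bounded $q$th moments, therefore has $\ell_q$-norm $O_p(N^{1/q}/\sqrt n)$. Apply this to
\[
x_{ik}u_i\quad(N=p),\qquad
1\{k=j\}-x_{ik}x_i'\Theta_j\quad(N=hp),\qquad
x_{ik}x_{il}-\Sigma_{kl}\quad(N=p^2).
\]
These variables have mean zero, and their $q$th moments are bounded by the Cauchy--Schwarz inequality. Finally, $EG^r\le\sum_kE\|X_k\|_{n,r}^r=O(p)$.
\end{proof}

\begin{lemma}\label{rates}
Under Assumptions 1--3,
\[
\|\hat\beta-\beta_0\|_1=O_p(s_0\lambda_n),\quad
\max_{j\in H}\|\hat\Theta_j-\Theta_j\|_1=O_p(h^{2/r}\bar s\mu_n),\quad
\max_{j\in H}\|\hat\Sigma\hat\Theta_j-e_j\|_\infty=O_p(\mu_n).
\]
\end{lemma}

\begin{proof}
Each value of $m$ at which we use Lemma \ref{det} is a function of $(X,u)$ of order $O_p(s_0+h^{2/r}\bar s)$. Then $mD=O_p(\rho_n)$ by Lemma \ref{mom}, so $50mD\le\phi$ with probability tending to one.

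\medskip
\noindent\textit{The main regression.} The first order condition of (\ref{cl}) is
\[
\hat\Sigma(\hat\beta-\beta_0)=X'u/n-\lambda_n\kappa,
\]
where $\kappa_k$ is the $k$th weight times a subgradient of $|\cdot|$ at $\hat\beta_k$. Thus $\|\kappa\|_\infty\le1$, and $\kappa_k\hat\beta_k=|\hat\beta_k|$ whenever the $k$th weight is one. The same holds for $\hat\beta_L$ with unit weights. Put
\[
m_1=s_0+\|2X'u/(n\lambda_n)\|_q^q,\qquad m_2=m_1(1+K\lambda_n/\lambda_{prec}).
\]
Both are $O_p(s_0)$. Apply Lemma \ref{det} to $\hat\beta_L$, with $v=\beta_0$, $T$ the support of $\beta_0$, and $m=m_1$. By (\ref{w}), at most $m_2-m_1$ indices outside $T$ receive a weight below one. Add them to $T$ and apply the lemma to $\hat\beta$ with $m=m_2$. This gives $\|\hat\beta-\beta_0\|_1\le Km_2\lambda_n$.

\medskip
\noindent\textit{The nodewise regressions.} The first order condition of (\ref{node}) is $\hat\Sigma\hat C_j=\nu e_j-\mu_n\kappa$. Here $\nu$ is the multiplier of the constraint $c_j=1$, $\kappa_j=0$, and the other $\kappa_k$ are weighted subgradients as above. Multiplying by $\hat C_j'$ shows that $\nu=\hat\tau_j^2$. Hence
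\begin{equation}\label{kkt}
\hat\Sigma\hat C_j=\hat\tau_j^2e_j-\mu_n\kappa,
\qquad\text{that is,}\qquad
\hat\Sigma(\hat C_j-\hat\tau_j^2\Theta_j)=\hat\tau_j^2(e_j-\hat\Sigma\Theta_j)-\mu_n\kappa .
\end{equation}
Also $0\le\hat\tau_j^2\le\hat\Sigma_{jj}$, since $\hat\tau_j^2$ is at most the minimum in (\ref{node}) and $c=e_j$ is feasible. The same statements hold for $\hat C_{L,j}$ and its multiplier $\hat\tau_{L,j}^2$. Put
\[
m_3=\bar s+\max_{j\in H}\|2\hat\Sigma_{jj}(e_j-\hat\Sigma\Theta_j)/\mu_n\|_q^q,\qquad
m_4=m_3(1+K\mu_n/\lambda_{prec}).
\]
As $\max_j\hat\Sigma_{jj}\le\phi_{\max}(\Sigma)+D=O_p(1)$, Lemma \ref{mom} and (\ref{tune}) give $m_3=O_p(\bar s)$ and $m_4=O_p(h^{2/r}\bar s)$.

Lemma \ref{det} is deterministic, so its target $v$ may be random. Apply it to $\hat C_{L,j}$ with $v=\hat\tau_{L,j}^2\Theta_j$, $T=S_j$ and $m=m_3$, noting that $j\in S_j$. At most $m_4-m_3$ indices outside $S_j$ then receive a weight below one. Add them to $T$ and apply the lemma to $\hat C_j$ with $v=\hat\tau_j^2\Theta_j$ and $m=m_4$. We obtain
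\begin{equation}\label{key}
\max_{j\in H}\|\hat C_j-\hat\tau_j^2\Theta_j\|_1\le Km_4\mu_n=O_p(h^{2/r}\bar s\mu_n)=o_p(1).
\end{equation}
The $j$th coordinate of $\hat C_j-\hat\tau_j^2\Theta_j$ is $1-\hat\tau_j^2\Theta_{jj}$. So, with probability tending to one, $\hat\tau_j^2\ge1/(2\Theta_{jj})\ge\phi/2$ for all $j\in H$. Dividing (\ref{key}) and the first identity in (\ref{kkt}) by $\hat\tau_j^2$ proves the two remaining claims.
\end{proof}

\subsection*{Appendix B -- proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\theta=\sum_{j\in H}\alpha_j\Theta_j$, $\hat\theta=\sum_{j\in H}\alpha_j\hat\Theta_j$ and $d=\hat\beta-\beta_0$. Since $\|\alpha\|_1\le\sqrt h$, Lemma \ref{rates} gives
\begin{equation}\label{three}
\begin{gathered}
p^{2/r}\|\hat\theta-\theta\|_1=O_p(\rho_n),\qquad
\sqrt h\,(hp)^{2/r}\|d\|_1=O_p(\rho_n),\\
\sqrt n\,\|\hat\Sigma\hat\theta-\alpha\|_\infty=O_p\big(\sqrt h\,(hp)^{2/r}\big).
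\end{gathered}
\end{equation}
Likewise, Lemma \ref{mom} and Minkowski's inequality give
\begin{equation}\label{mink}
(E|x_i'\theta|^r)^{1/r}=O(\sqrt h).
\end{equation}
By Assumption 2, $\sigma^2=\theta'\Sigma_{xu}\theta$ is bounded away from zero and infinity. The variables $\zeta_i=x_i'\theta\,u_i/(\sigma\sqrt n)$ are independent with mean zero, and $\sum_iE\zeta_i^2=1$. Put $Z_n=\sum_i\zeta_i$, which does not depend on $\beta_0$.

\medskip
\noindent\textbf{Step 1: the leading term.} By (\ref{mink}) and the Cauchy--Schwarz inequality,
\[
L_n:=\sum_iE|\zeta_i|^q=O\big((h/n^{1-4/r})^{r/4}\big).
\]
Since $p\ge h$ and $\bar s\ge1$, we have $h^{1/2+8/r}/\sqrt n\le\rho_n$, and so $h=o(n^{r/(r+16)})$. For $r\ge6$ one has $r/(r+16)\le1-4/r$. Hence $L_n\to0$. This is Lyapunov's condition, so $Z_n\stackrel{d}{\to}N(0,1)$.

The same condition gives $\sum_i\zeta_i^2\to1$ in probability, by the classical truncation argument. For $\varepsilon>0$, the sum of the $\zeta_i^21\{|\zeta_i|\le\varepsilon\}$ has variance at most $\varepsilon^2$, and the sum of the $\zeta_i^21\{|\zeta_i|>\varepsilon\}$ has mean at most $\varepsilon^{2-q}L_n$. Thus $E|\sum_i\zeta_i^2-1|\le\varepsilon+2\varepsilon^{2-q}L_n$. Consequently,
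\[
\|(X\theta)\circ u\|_n=\sigma\Big(\sum_i\zeta_i^2\Big)^{1/2}=\sigma+o_p(1).
\]

\medskip
\noindent\textbf{Step 2: the numerator.} Substituting $\hat u=u-Xd$ in the definition of $\hat b$ yields
\[
\sqrt n\,\alpha'(\hat b-\beta_0)-\sigma Z_n
=(\hat\theta-\theta)'X'u/\sqrt n-\sqrt n\,(\hat\Sigma\hat\theta-\alpha)'d .
\]
Lemma \ref{mom} gives $\|X'u/\sqrt n\|_\infty=O_p(p^{2/r})$. By H\"older's inequality and (\ref{three}), both terms on the right are $O_p(\rho_n)$.

\medskip
\noindent\textbf{Step 3: the denominator.} By definition $\hat\sigma=\|(X\hat\theta)\circ\hat u\|_n$, and
\[
(X\hat\theta)\circ\hat u-(X\theta)\circ u=\big(X(\hat\theta-\theta)\big)\circ\hat u-(X\theta)\circ(Xd).
\]
We have $\|a\circ b\|_n\le\|a\|_{n,4}\|b\|_{n,4}$ and $\|Xv\|_{n,4}\le G\|v\|_1$ for all $a$, $b$ and $v$. The triangle inequality therefore gives
\[
\big|\hat\sigma-\|(X\theta)\circ u\|_n\big|
\le G\|\hat\theta-\theta\|_1\big(\|u\|_{n,4}+G\|d\|_1\big)+\|X\theta\|_{n,4}\,G\|d\|_1 .
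\]
Here $G=O_p(p^{1/r})$. By Markov's inequality and (\ref{mink}), $\|u\|_{n,4}=O_p(1)$ and $\|X\theta\|_{n,4}=O_p(\sqrt h)$. So the right side is $O_p(\rho_n)$ by (\ref{three}).

\medskip
Steps 1 and 3 show that $\hat\sigma=\sigma+o_p(1)$ uniformly over $\mathcal B(s_0)$, which proves the second claim. Together with Step 2, this gives
\begin{equation}\label{couple}
\sup_{\beta_0\in\mathcal B(s_0)}|t_n-Z_n|=o_p(1),
\end{equation}
and the first claim follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $\Phi$ is $1$-Lipschitz, for all $t$, $\beta_0$ and $\varepsilon>0$,
\[
|P(t_n\le t)-\Phi(t)|\le\sup_y|P(Z_n\le y)-\Phi(y)|+P(|t_n-Z_n|>\varepsilon)+\varepsilon .
\]
The first term on the right tends to zero because $Z_n\stackrel{d}{\to}N(0,1)$ and $\Phi$ is continuous. The second tends to zero uniformly in $\beta_0$ by (\ref{couple}). This proves (\ref{unif}). As (\ref{unif}) is uniform in $t$, it also holds with $P(t_n<t)$ in place of $P(t_n\le t)$.

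Now let $\alpha=e_j$. When $\hat\sigma>0$, we have $\beta_{0,j}\in I_j$ if and only if $|t_n|\le z$. The coverage probability therefore tends to $\Phi(z)-\Phi(-z)=1-\delta$ uniformly in $\beta_0$. Finally, $\sqrt n\,\diam(I_j)=2z\hat\sigma$, which is uniformly $O_p(1)$ by Theorem \ref{t1}.
\end{proof}

\end{document}
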